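# Small-amplitude expansion and singular term of the effective slip tensor for self-affine random walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Stokes shear flow over a smooth wall $y=\varepsilon h(x)$, the effective slip tensor is known to be of order $\varepsilon^2$, with a coefficient given by an integral of the power spectrum of $h$. For a self-affine wall with Hurst parameter $H\le\frac12$, and in particular for the exponential covariance, this integral is infinite. We determine the behavior of the slip tensor for stationary Gaussian self-affine walls, for every $H\in(0,1)$ and in every dimension. With $\beta=1/(1-H)$, it is the sum of an even polynomial in $\varepsilon$, a singular term $K\varepsilon^\beta$ and a remainder of higher order. A logarithm appears when $\beta$ is an even integer. The leading singular coefficient depends only on the tail of the spectrum. For $H<\frac12$, the matrix $K$ is positive definite, and the coefficient of $\varepsilon^2$ is the finite part of the divergent classical integral. For $H=\frac12$, the leading term is an explicit multiple of $\varepsilon^2\log(1/\varepsilon)$. We also show that the logarithm at $H=\frac34$ does occur.

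*MSC 2020.* Primary 76D07, 60G22; secondary 35B27, 35R60.

*Key words.* Wall law, slip length, self-affine surface, Gaussian random field, domain perturbation, renormalization.

## 1. Introduction

Consider a steady shear flow above the graph of a stationary random function $f:\mathbb R^d\to\mathbb R$:
$$
-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\ \ \text{ in }\{y>f(x)\},\qquad u=0\ \ \text{ on }\{y=f(x)\},\tag{1.1}
$$
with a prescribed horizontal shear $\xi\in\mathbb R^d$ at $y=+\infty$. The mean velocity at height $y$ satisfies
$$
\bar u(y)=y\xi-S(f)\xi+o(1),\qquad y\to\infty,\tag{1.2}
$$
for a symmetric $d\times d$ matrix $S(f)$; see Proposition 2.1. Seen from far away, the wall therefore acts as the Navier condition $u=-S(f)\partial_yu$ on the plane $y=0$. We call $S(f)$ the *slip tensor*.

This wall law was justified by Jäger and Mikelić [10] for periodic walls, and by Basson and Gérard-Varet [2] for bounded Lipschitz random walls; see [6, 7] for error estimates. Higaki, Prange and Zhuge [8] constructed the boundary layer over John boundaries of bounded height.

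Our concern is the value of $S$. Let $h$ be centered, with spectral measure $\nu$, so that $\mathbb Eh(x)h(0)=\int e^{ik\cdot x}\nu(dk)$. For smooth $h$, domain perturbation gives
$$
S(\varepsilon h)\sim\varepsilon^2Q(\nu),\qquad Q(\nu)=\int\Big(|k|I+\frac{k\otimes k}{|k|}\Big)\nu(dk).\tag{1.3}
$$
See Hocking [9] for corrugated walls, Kamrin, Bazant and Stone [11] for general periodic walls, and [14, 15] for perturbative treatments of random walls. The error bound in [11] requires two bounded derivatives of $h$. It is also pointed out there that $Q$ can be infinite, and the formula meaningless, for less regular walls.

Many natural surfaces are self-affine. We model them by centered Gaussian fields as follows. Fix $H\in(0,1)$ and a nonzero finite symmetric measure $\sigma$ on $\mathbb S^{d-1}$. In polar coordinates $k=r\vartheta$, we assume
$$
\nu_0(dk):=\mathbf 1_{\{r\ge1\}}\,r^{-1-2H}\,dr\,\sigma(d\vartheta),\qquad
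|\nu-\nu_0|(\{|k|>r\})\le Cr^{-2-2H}\quad(r\ge1).\tag{1.4}
$$
At small scales, $h$ then behaves like a fractional Brownian field. This covers power laws with a low-frequency roll-off, Matérn fields of smoothness $H$, and the exponential covariance, for which $H=\frac12$. These walls are unbounded and not Lipschitz, and the integral $Q(\nu)$ diverges when $H\le\frac12$.

Vandembroucq and Roux [16] studied the planar harmonic analogue by conformal mapping, for profiles with a small-scale cutoff. They found different behavior for $H>\frac12$ and $H<\frac12$. They also noted that the slope becomes of order one at the length $\varepsilon^{1/(1-H)}$. For scaling arguments and simulations in self-affine channels, see [5]. To our knowledge, the basic question has had no rigorous answer: what replaces (1.3) for a self-affine wall without a cutoff?

We answer it in this paper. Set
$$
\beta=\frac1{1-H},\qquad \gamma=\beta+\min(\beta,2),\qquad M=\int(I+\vartheta\otimes\vartheta)\,\sigma(d\vartheta).
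$$
In Theorem 5.1 we prove that, for every $\delta>0$,
$$
S(\varepsilon h)=\sum_{\substack{2\le 2n<\gamma\\ 2n\ne\beta}}A_n\varepsilon^{2n}
+\varepsilon^\beta\Big(K+L\log\frac1\varepsilon\Big)+O(\varepsilon^{\gamma-\delta}).\tag{1.5}
$$
If $\beta$ is not an even integer, then $L=0$ and $K$ depends only on $(H,\sigma)$. There are three regimes.

If $H<\frac12$, then $K$ is positive definite (Theorem 6.1), and
$$
S(\varepsilon h)=K\varepsilon^{1/(1-H)}+\varepsilon^2\,\mathrm{f.p.}\,Q(\nu)+O(\varepsilon^{2\beta-\delta}),
$$
where f.p. denotes the Hadamard finite part. Thus the classical formula reappears, in renormalized form, once the singular term is subtracted.

If $H=\frac12$, then $L=2M$. For instance, a surface in $\mathbb R^3$ with covariance $e^{-|x|}$ has
$$
S(\varepsilon h)=3\varepsilon^2\log(1/\varepsilon)\,I+K\varepsilon^2+O(\varepsilon^{4-\delta}).
$$

If $H>\frac12$, then (1.3) holds although $h$ is not differentiable, and the expansion contains only even powers below the order $\beta$. At $H=\frac34$ we compute the coefficient of $\varepsilon^4\log(1/\varepsilon)$ for flow along grooves, and it is not zero (Theorem 7.1). For the other values $H>\frac12$, we do not decide whether the singular coefficient can vanish.

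The difficulty lies in the wavelengths near $\varepsilon^\beta$, whose effect is not perturbative however small $\varepsilon$ is. We never compute this effect. Instead, we compare the wall with the same wall deprived of its longest wavelengths. When $\nu=\nu_0$, the second wall is a rescaled copy of the first. The nonperturbative contributions cancel in the difference, and $F(\varepsilon)=S(\varepsilon h)$ satisfies
$$
F(\varepsilon)-q^{-\beta}F(q\varepsilon)=\text{even polynomial in }\varepsilon+O(\varepsilon^{\gamma-\delta}),\qquad q>1.\tag{1.6}
$$
The term $K\varepsilon^\beta$ solves the homogeneous equation. This reasoning is familiar from the renormalization group, and formal counterterms for short-wave roughness have been used for Casimir energies in [17].

The proof of (1.6) rests on two properties of $S$. The first is stability under rare modifications of the wall. The second is analyticity under deformations of small slope, even when the deformed wall is merely continuous. For the latter we adapt the change-of-variables method for Dirichlet–Neumann operators [13], with a smoothing map as in [12]. Taylor coefficients at successive scales are compared in the manner of Campanato [3].

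Here is the plan. Section 2 constructs the flow and the slip tensor. Section 3 proves stability and analyticity. In Section 4 we expand the effect of adding an independent smooth component to the wall, and in Section 5 we deduce (1.5). Sections 6 and 7 treat the singular term for $H<\frac12$ and for $H=\frac34$. Three elementary lemmas are collected in the Appendix.

## 2. Preliminaries and notation

Points of $\mathbb R^{d+1}$ are written $z=(x,y)$. The vertical unit vector is $e$, and $w'$ is the horizontal part of a vector $w$. We identify $\xi\in\mathbb R^d$ with $(\xi,0)$. Slip tensors are measured in the operator norm. We write $\square=[0,1]^d$, and $B_r$ for the open ball of radius $r$ in $\mathbb R^d$.

We fix a smooth probability density $\rho$ with compact support in $B_1$. We also fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The positive constants $C,c$ never depend on the small parameters $\varepsilon,a,\lambda$. An estimate containing $\delta$ holds for every $\delta>0$, with a constant depending on $\delta$.

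### 2.1. Stationary fields and walls

The probability space carries a measure-preserving action of $\mathbb R^d$. A random field is *stationary* if this action translates its variable $x$. For a stationary field $G(x,y)$, put
$$
\langle G\rangle=\mathbb E\int_{\square\times\mathbb R}G\,dz,\qquad \|G\|^2=\langle|G|^2\rangle .
$$

A *wall* is a stationary real field $f(x)$ with continuous paths such that $\sup_{B_1}|f|$ has moments of all orders. Its *envelope* is
$$
m(x)=\sup_{x'}\big(1+|f(x')|-|x-x'|\big).
$$
This function is stationary and $1$-Lipschitz, and $m\ge1+|f|$. By a union bound over unit cubes, each moment of $m(0)$ is controlled by a moment of $\sup_{B_1}|f|$. The function $\bar m=\rho*m$ satisfies $|f|\le\bar m\le m+1$ and $|\nabla\bar m|+|\nabla^2\bar m|\le C$.

### 2.2. Cutting off a divergence-free field

Let $w\in H^1_{\rm loc}(\mathbb R^{d+1};\mathbb R^{d+1})$ be divergence-free and vanish a.e. below a wall $f$. Define its potential
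$$
\Psi(x,y)=\int_{-\infty}^yw'(x,s)\,ds .
$$
Then $\nabla\Psi=\int_{-\infty}^y\nabla w'\,ds$ and $w=(\partial_y\Psi,-\operatorname{div}_x\Psi)$. For a smooth scalar function $\zeta$, set
$$
\zeta\star w=\big(\partial_y(\zeta\Psi),-\operatorname{div}_x(\zeta\Psi)\big)=\zeta w+(\partial_y\zeta\,\Psi,\,-\nabla_x\zeta\cdot\Psi).
$$
This field is divergence-free, vanishes below $f$, and satisfies
$$
|\nabla(\zeta\star w)-\zeta\nabla w|\le C\big(|\nabla\zeta||\nabla\Psi|+|\nabla^2\zeta||\Psi|\big).\tag{2.1}
$$
It allows us to localize without estimating the pressure near the wall.

Let $V(f)$ be the space of stationary fields $w$ as above with $\|\nabla w\|<\infty$. Write $\tau=y-f(x)$. Suppose that $\omega>0$ is a smooth bounded stationary weight with $|\partial_y\omega|\le\omega/(2\tau)$ for $\tau>0$. Lemma A.1, applied on vertical lines to $\nabla\Psi$ and to $\Psi$, gives
$$
\Big\langle\omega\Big(\frac{|\nabla\Psi|^2}{\tau^2}+\frac{|\Psi|^2}{\tau^4}\Big)\Big\rangle\le C\langle\omega|\nabla w|^2\rangle,\qquad w\in V(f),\tag{2.2}
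$$
with $C=C(d)$. In particular $\|w/\tau\|\le C\|\nabla w\|$, and $V(f)$ is a Hilbert space for the norm $\|\nabla w\|$.

### 2.3. The boundary layer and the slip tensor

For $\xi\in\mathbb R^d$, put
$$
\mathcal E_f(u)=\nabla u-\mathbf 1_{\{y>f\}}\,\xi\otimes e .
$$
We call $u$ *admissible* for $(f,\xi)$ if it is stationary, lies in $H^1_{\rm loc}$, is divergence-free, vanishes below $f$, and has $\|\mathcal E_f(u)\|<\infty$.

Such fields exist. For $Y\ge0$, let
$$
u^Y=\chi(y-\bar m(x))\star\big[(y-Y)_+\xi\big].
$$
This field vanishes for $y<\bar m$, and (2.1) gives
$$
|\nabla u^Y-\mathbf 1_{\{y>Y\}}\,\xi\otimes e|\le C|\xi|\,m^2\,\mathbf 1_{\{Y<y\le3m\}}.\tag{2.3}
$$
So $u^Y$ is admissible, and the admissible fields form the affine space $u^0+V(f)$.

By orthogonal projection, $\|\mathcal E_f(u)\|^2$ has a unique minimizer $u_\xi$. It is linear in $\xi$ and is characterized by
$$
\langle\mathcal E_f(u_\xi):\nabla w\rangle=0,\qquad w\in V(f).\tag{2.4}
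$$
We define symmetric matrices $R(f)$ and $S(f)$ by
$$
\xi\cdot R(f)\xi=\|\mathcal E_f(u_\xi)\|^2,\qquad S(f)=\mathbb Ef(0)\,I+R(f).
$$
The next result identifies these objects with those of the Introduction.

**Proposition 2.1.** *Almost surely, $u_\xi$ is a weak solution of* (1.1). *The mean velocity $\bar u(y)=\mathbb E\int_\square u_\xi(x,y)\,dx$ satisfies* (1.2).

*Proof.* Let $\phi$ be a smooth, compactly supported, divergence-free field. Let $X$ be a bounded random variable which vanishes unless $\operatorname{supp}\phi$ lies above the wall, and let $X_x$ be its stationary extension. The field $\int X_{x'}\phi(x-x',y)\,dx'$ belongs to $V(f)$. For this field, (2.4) reads $\mathbb E[X\int\nabla u_\xi:\nabla\phi]=0$. Separability and de Rham's theorem give (1.1).

Next, let $u^Y$ be built with another vector $\eta\in\mathbb R^d$. Since $u_\eta-u^Y\in V(f)$, relations (2.4) and (2.3) give, as $Y\to\infty$,
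$$
\begin{aligned}
\eta\cdot R(f)\xi&=\big\langle\mathcal E_f(u_\xi):(\nabla u^Y-\mathbf 1_{\{y>f\}}\,\eta\otimes e)\big\rangle\\
&=-\big\langle\mathcal E_f(u_\xi):\mathbf 1_{\{f<y<Y\}}\,\eta\otimes e\big\rangle+o(1)\\
&=-\eta\cdot\bar u(Y)+(\xi\cdot\eta)\,\mathbb E(Y-f(0))_++o(1).
\end{aligned}
$$
This is the horizontal part of (1.2). The vertical component of $u_\xi$ is the horizontal divergence of a stationary field, so its mean is zero. $\square$

**Lemma 2.2.** *The matrix $S(f)$ depends only on the law of $f$. Moreover, for walls $f,\tilde f$ and $\mu>0$,*
$$
|S(f)-S(\tilde f)|\le\operatorname{ess\,sup}|f-\tilde f|,\tag{2.5}
$$
$$
S\big(\mu^{-1}f(\mu\,\cdot)\big)=\mu^{-1}S(f).\tag{2.6}
$$

*Proof.* Conditional expectation given $f$ preserves admissibility and does not increase the energy. Hence $u_\xi$ is a function of $f$, which proves the first claim.

If $f\le\tilde f$, a field $u$ admissible for $\tilde f$ is admissible for $f$, and
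$$
\|\mathcal E_f(u)\|^2=\|\mathcal E_{\tilde f}(u)\|^2+|\xi|^2\,\mathbb E(\tilde f(0)-f(0)).
$$
Thus $S(f)\le S(\tilde f)$. Since $S(f+b)=S(f)+bI$ for constants $b$, we get (2.5). The substitution $u\mapsto\mu^{-1}u(\mu\,\cdot)$ gives (2.6). $\square$

**Remark 2.3.** Suppose that $f$ does not depend on $x_d$, and take $\xi=e_d$. Then $u_\xi$ does not depend on $x_d$ either, and its $d$th component drops out of the constraint. Hence $u_\xi=Ue_d$, where $U$ is harmonic above the wall and vanishes on it. Since $\sigma$ may be carried by an equator, our results include the Laplace equation in every dimension. In that case $e_d\cdot Se_d$ is the height of the flat electrode equivalent to a rough one.

## 3. Estimates for perturbations of the wall

Gaussian walls are unbounded, so (2.5) cannot be applied to them directly. The first result of this section allows an exceptional event.

**Proposition 3.1.** *There exists $\kappa=\kappa(d)>0$ such that, for all walls $f,\tilde f$ and all $b\ge0$,*
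$$
|S(f)-S(\tilde f)|\le b+C\,\mathbb P\Big(\sup_{B_3}|f-\tilde f|>b\Big)^\kappa .
$$
*The constant $C$ depends only on $d$ and on bounds for finitely many moments of $\sup_{B_1}(|f|+|\tilde f|)$.*

*Proof.* *Step 1.* The wall $f+\max(-b,\min(\tilde f-f,b))$ lies between $f$ and $\tilde f$. It is within $b$ of $f$, and it equals $\tilde f$ wherever $|f-\tilde f|\le b$. By (2.5), it is therefore enough to treat $b=0$.

Let $\mathcal N=\{x:f(x)\ne\tilde f(x)\}$, and let $\mathcal N_j$ be its open $j$-neighborhood. Put $p_0=\mathbb P(0\in\mathcal N_3)$; we may assume $p_0>0$. Fix $|\xi|=1$, and construct $m$ and $u^0$ from the wall $|f|+|\tilde f|$. Then $u^0$ is admissible for both walls, and
$$
|\mathcal E_f(u^0)|+|\mathcal E_{\tilde f}(u^0)|\le Cm^2\,\mathbf 1_{\{|y|\le3m\}}.\tag{3.1}
$$
In particular $|R(f)|+|R(\tilde f)|\le C$. Let $u$ be the minimizer for $f$, let $w=u-u^0$, and let $\Psi$ be the potential of $w$.

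*Step 2.* We prove a weighted energy estimate. For $\alpha\in(0,\frac12]$ to be chosen, define
$$
W(z)=p_0+\int_{\mathcal N_3}\frac{m(x')^{d+1+4/\alpha}}{\varrho^{\,d+1}}\,dx',\qquad
\varrho=\big(m(x')^2+|x-x'|^2+y^2\big)^{1/2}.
$$
Replacing $\varrho$ by $(1+|x-x'|^2)^{1/2}$ gives a majorant $W_*(x)$. By the Cauchy–Schwarz inequality, $\mathbb EW_*(0)\le Cp_0^{1/2}$.

Since $m$ is $1$-Lipschitz, $\tau\le|y|+m(x')+|x-x'|\le2\varrho$. Hence $|\nabla^jW|\le C(d)W/\tau^j$ for $j=1,2$ and $\tau>0$. The bounded weights $\omega=(W/(1+W/n))^\alpha$, $n\ge1$, therefore satisfy
$$
|\nabla^j\omega|\le C(d)\,\alpha\,\omega/\tau^j,\qquad j=1,2.
$$
For small $\alpha$, inequality (2.2) applies. Together with (2.1), it shows that $\omega\star w\in V(f)$ and
$$
\nabla(\omega\star w)=\omega(\nabla w+G),\qquad\langle\omega|G|^2\rangle\le C(d)\,\alpha^2\langle\omega|\nabla w|^2\rangle .
$$
Fix $\alpha=\alpha(d)$ so that $C(d)\alpha^2\le\frac14$. Testing (2.4) with $\omega\star w$, and using $\mathcal E_f(u)=\nabla w+\mathcal E_f(u^0)$, we obtain
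$$
\langle\omega|\nabla w|^2\rangle\le9\langle\omega|\mathcal E_f(u^0)|^2\rangle .
$$
Now use (2.2) and (3.1), and let $n\to\infty$. Monotone convergence and Hölder's inequality yield
$$
\Big\langle W^\alpha\Big(|\nabla w|^2+\frac{|\nabla\Psi|^2}{\tau^2}+\frac{|\Psi|^2}{\tau^4}\Big)\Big\rangle
\le C\,\mathbb E\big[m(0)^5W_*(0)^\alpha\big]\le Cp_0^{\alpha/2}.\tag{3.2}
$$

*Step 3.* Set
$$
\zeta(x,y)=(\rho*\mathbf 1_{\mathcal N_1})(x)\,\big(1-\chi(y-\bar m(x))\big),\qquad\tilde u=u-\zeta\star w .
$$
On the open set $\{x\in\mathcal N,\ y<\bar m\}$ we have $\zeta=1$, so $\tilde u=u^0=0$ there. For $x\notin\mathcal N$, the fields $u,w,\Psi$ vanish below $f(x)=\tilde f(x)$. Thus $\tilde u$ vanishes a.e. below $\tilde f$.

The first two derivatives of $\zeta$ are bounded. At a point of $\operatorname{supp}\zeta$ with $\tau>0$, we have $|y|\le3m(x)$, $\tau\le4m(x)$ and $x+B_1\subset\mathcal N_3$. Also $m(x)/2\le m(x')\le2m(x)$ on $x+B_1$. Consequently $W^\alpha\ge c\,m(x)^4$ at such a point. By (2.1) and (3.2),
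$$
\|\nabla(\zeta\star w)\|^2\le Cp_0^{\alpha/2}.
$$
Since $\mathbb E|f(0)-\tilde f(0)|\le Cp_0^{1/2}$, we get $\|\mathcal E_{\tilde f}(\tilde u)-\mathcal E_f(u)\|\le Cp_0^{\alpha/4}$. Therefore
$$
\xi\cdot S(\tilde f)\xi\le\xi\cdot S(f)\xi+Cp_0^{\alpha/4}.
$$
Exchanging the two walls proves the result with $\kappa=\alpha/4$. $\square$

We turn to deformations of small slope. For $0<\lambda\le1$ and a stationary $C^2$ field $\varphi$, put
$$
[\varphi]_\lambda=\operatorname{ess\,sup}\big(|\varphi|+|\nabla\varphi|+\lambda|\nabla^2\varphi|\big).
$$

**Proposition 3.2.** *There exist $c_0,C>0$, depending only on $d$, with the following property. Let $f$ be a wall with $|f|\le\lambda\le1$, and suppose $[\varphi_1]_\lambda,[\varphi_2]_\lambda\le c_0$.*

(i) *The map $(s,t)\mapsto S(f+s\varphi_1+t\varphi_2)$ extends holomorphically to $\{|s|,|t|<1\}\subset\mathbb C^2$, where it is bounded by $C$.*

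(ii) *If $f=0$, its Taylor coefficient of $t^2$ is $Q(\nu_{\varphi_2})$, where $\nu_{\varphi_2}$ is the spectral measure of $\varphi_2$.*

*Proof.* *Step 1.* For $\varphi=s\varphi_1+t\varphi_2$, let $\ell(y)=y\chi(y/\lambda-1)$ and
$$
\Phi(x,y)=(1-\chi(y-2))\int\rho(x')\,\varphi(x-\ell(y)x')\,dx' .
$$
Then $\Phi=\varphi$ for $y\le\lambda$, $\Phi=0$ for $y\ge3$, and
$$
|\nabla\Phi|+(\lambda+y_+)|\nabla^2\Phi|\le C[\varphi]_\lambda .\tag{3.3}
$$
For $y\le2\lambda$ this follows by direct differentiation, since $|\ell'|+\lambda|\ell''|\le C$. For $y\ge2\lambda$, the first derivatives of the integral are convolutions of $\nabla\varphi$ with smooth kernels of width $y$. The second derivative can be put on these kernels.

Let $T(z)=z+\Phi(z)e$, $J=1+\partial_y\Phi$ and $P=J^{-1}DT$. Suppose first that $\varphi$ is real. For small $c_0$, the map $T$ sends each vertical line increasingly onto itself, and it sends the wall $f$ to $f+\varphi$.

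The Piola transformation $\tilde u\circ T=Pu$ preserves stationarity and zero divergence. It is a bijection between the admissible fields for the two walls. Indeed, $T$ is the identity for $y\ge3$, and below that height Poincaré's inequality controls $u$ by $\nabla u$. Changing variables gives
$$
\|\mathcal E_{f+\varphi}(\tilde u)\|=\big\|J^{1/2}\big(\nabla(Pu)\,DT^{-1}-\mathbf 1_{\{y>f\}}\,\xi\otimes e\big)\big\| .
$$

*Step 2.* Fix $|\xi|=1$. Write $u=u_*+w$, with $u_*=(y-\operatorname{ess\,sup}f)_+\xi$ and $w\in V(f)$. The last norm becomes $\|\mathcal L_\varphi w+b_\varphi\|$, where
$$
\mathcal L_\varphi w=J^{1/2}\nabla(Pw)\,DT^{-1},\qquad
b_\varphi=J^{1/2}\big(\nabla(Pu_*)\,DT^{-1}-\mathbf 1_{\{y>f\}}\,\xi\otimes e\big).
$$
The factors $J^{1/2}$, $P$ and $DT^{-1}$ are convergent power series in $\nabla\Phi$. Since $\tau\le\lambda+y_+$, estimate (3.3) gives $|\nabla P|\le C[\varphi]_\lambda/\tau$ above the wall. Also, $b_\varphi$ vanishes outside $-1\le y\le3$. By (2.2), the operator $\mathcal L_\varphi$ and the field $b_\varphi$ are thus holomorphic in $(s,t)$, with
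$$
\|\mathcal L_\varphi w-\nabla w\|\le Cc_0\|\nabla w\|,\qquad\|b_\varphi\|\le C .
$$
Extend the scalar products bilinearly to the complexified spaces, and let $\mathcal L_\varphi^\top$ denote the transpose. For small $c_0$, the operator $\mathcal L_\varphi^\top\mathcal L_\varphi$ is within $\frac12$ of the identity. For real $(s,t)$, minimization over $w$ gives
$$
\xi\cdot R(f+\varphi)\xi=(b_\varphi,b_\varphi)-\big(\mathcal L_\varphi^\top b_\varphi,\ (\mathcal L_\varphi^\top\mathcal L_\varphi)^{-1}\mathcal L_\varphi^\top b_\varphi\big).
$$
The right-hand side is holomorphic and bounded on the bidisc. Polarization in $\xi$ proves (i).

*Step 3.* Let $f=0$ and $s=0$, and let $\Phi$ now be the extension of $\varphi_2$. Expanding $b_{t\varphi_2}$, we find
$$
b_{t\varphi_2}=t\,\mathbf 1_{\{y>0\}}\nabla v_1+O(t^2),\qquad v_1=y(\xi\cdot\nabla\Phi)\,e-\partial_y(y\Phi)\,\xi .
$$
The field $v_1$ is divergence-free and equals $-\varphi_2\xi$ at $y=0$. So the coefficient of $t^2$ is the least value of $\langle\mathbf 1_{\{y>0\}}|\nabla v|^2\rangle$ over stationary divergence-free fields $v$ with this trace.

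The Stokes solution in $y>0$ with trace $e^{ik\cdot x}\xi$ is
$$
v_k=e^{ik\cdot x-|k|y}\Big(\xi-y\,\frac{(k\cdot\xi)k}{|k|},\ -iy\,k\cdot\xi\Big),\qquad p_k=-2i(k\cdot\xi)\,e^{ik\cdot x-|k|y}.
$$
It satisfies $\int_0^\infty|\nabla v_k|^2dy=|k|+(k\cdot\xi)^2/|k|$.

Integrate $(v_k,p_k)$ against the spectral representation of $-\varphi_2$. This gives a pair $(v,p)$ with the required trace and with energy $\xi\cdot Q(\nu_{\varphi_2})\xi$. The stress $\nabla v-pI$ is square integrable and divergence-free. By Hardy's inequality, any $w\in V(0)$ can be approximated by cutting it off near $y=0$ and $y=\infty$. Hence
$$
\langle\nabla v:\nabla w\rangle=\langle(\nabla v-pI):\nabla w\rangle=0,
$$
and $v$ is the minimizer. This proves (ii). $\square$

## 4. Effect of an independent smooth component

In this section we show that adding a smooth field to a rough wall changes $S$ by a polynomial, up to an error much smaller than $\varepsilon^\beta$.

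**Proposition 4.1.** *Let $h$ and $g$ be independent centered stationary Gaussian fields whose spectral measures are finite and satisfy*
$$
\nu_h(\{|k|>r\})\le Cr^{-2H},\qquad\nu_g(\{|k|>r\})\le Cr^{-2-2H},\qquad r\ge1 .
$$
*Then there are symmetric matrices $D_n$, with $D_1=Q(\nu_g)$, such that*
$$
S(\varepsilon h+\varepsilon g)-S(\varepsilon h)=\sum_{2\le2n<\gamma}D_n\varepsilon^{2n}+O(\varepsilon^{\gamma-\delta}),\qquad\varepsilon\downarrow0 .
$$

*Proof.* *Step 1.* For small $a>0$, put $\lambda=a^\beta$ and $\Lambda=\log(1/a)$. Notice that
$$
a\lambda^H=\lambda .
$$
Let $h_a$ and $g_a$ be the components of $h$ and $g$ with frequencies $|k|\le1/\lambda$. Consider the fields
$$
\lambda^{-H}(h-h_a),\qquad\lambda^{-1-H}(g-g_a),\qquad\varphi,\ \ \nabla\varphi,\ \ \lambda\nabla^2\varphi\quad\text{for }\varphi\in\{ah_a,\,g_a\}.
$$
We have $a^2\int_{|k|\le1/\lambda}|k|^2d\nu_h\le Ca^2\lambda^{2H-2}=C$ and $\int|k|^2d\nu_g<\infty$. So all components of these fields satisfy the hypotheses of Lemma A.2, uniformly in $a$. Let $\Gamma_a$ be the event that all these fields are bounded by $\Lambda$ on $B_6$. Then
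$$
\mathbb P(\Gamma_a^c)=O(a^N)\quad\text{for every }N.\tag{4.1}
$$

For $\varphi\in\{ah_a,g_a\}$, define $\hat\varphi=\varphi\cdot(\rho*\mathbf 1_{\mathcal O})$, where
$$
\mathcal O=\{x:\ |\varphi|,\ |\nabla\varphi|,\ \lambda|\nabla^2\varphi|\le\Lambda\ \text{ on }x+B_2\}.
$$
Then $[\hat\varphi]_\lambda\le C\Lambda$ and $|\hat\varphi|\le|\varphi|$. On the event $\Gamma_a$, we have $\hat\varphi=\varphi$ in $B_3$.

Denote the two truncated fields by $a\hat h_a$ and $\hat g_a$. They are odd functions of $h$ and of $g$, respectively. Lemma A.2 with $\lambda=1$ bounds the local suprema of $h,g,h_a,g_a$ in every $L^p$, uniformly in $a$. Thus the constant in Proposition 3.1 is uniform in all the applications below.

*Step 2.* By Proposition 3.2, the function
$$
G_a(s,t)=S(s\hat h_a+t\hat g_a)=\sum_{i,j\ge0}G_a^{ij}s^it^j
$$
is holomorphic and uniformly bounded for $|s|<ca/\Lambda$, $|t|<c/\Lambda$, where $c\le1$. It is even in each variable, by independence, symmetry and Lemma 2.2.

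Take real $(s,t)$ in this range. On $\Gamma_a$, the walls $sh+tg$ and $s\hat h_a+t\hat g_a$ differ in $B_3$ by at most $a\lambda^H+\lambda^{1+H}\le2\lambda$. Proposition 3.1 and (4.1) give
$$
|G_a(s,t)-S(sh+tg)|\le C\lambda .
$$
For $a'\in[a/2,a]$, the difference $G_a-G_{a'}$ is therefore $O(\lambda)$ at the real points of the smaller bidisc. Lemma A.3 yields
$$
|G_a^{ij}-G_{a'}^{ij}|\le C_{ij}\,a^{\beta-i-\delta}.
$$
If $i<\beta$, summation over dyadic scales shows that $G_a^{ij}$ has a limit $c_{ij}$ as $a\to0$. If $i\ge\beta$, we set $c_{ij}=0$ and sum from a fixed scale down to $a$. In both cases,
$$
|G_a^{ij}-c_{ij}|\le C_{ij}\,a^{\beta-i-\delta}.\tag{4.2}
$$
Moreover, $c_{ij}=0$ unless both indices are even.

*Step 3.* Fix a small $\eta>0$ and take $a=\varepsilon^{1-\eta}$, so that $\varepsilon\Lambda/a\to0$. Let $f$ be the field $\varepsilon(h-h_a)$ truncated to $[-\lambda,\lambda]$. On $\Gamma_a$ this truncation has no effect in $B_3$, because $\varepsilon\Lambda\lambda^H\le\lambda$. On the same event, $\varepsilon|g-\hat g_a|\le a\lambda^{1+H}=\lambda^2$ in $B_3$. Proposition 3.1 gives
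$$
S(\varepsilon h)=S(f+\varepsilon\hat h_a)+O(\lambda^2),\qquad
S(\varepsilon h+\varepsilon g)=S(f+\varepsilon\hat h_a+\varepsilon\hat g_a)+O(\lambda^2).\tag{4.3}
$$

The contribution of the short waves is
$$
\Delta(t)=S(f+\varepsilon\hat h_a+t\hat g_a)-G_a(\varepsilon,t).
$$
By Proposition 3.2, it is holomorphic and uniformly bounded for $|t|<c/\Lambda$. It is even, since $\hat g_a$ is symmetric and independent of $(f,\hat h_a)$. By (2.5), $|\Delta(t)|\le\lambda$ for real $t$.

Lemma A.3 shows that each Taylor coefficient of $\Delta$ is $O(\lambda^{1-\delta})$. By Cauchy's estimates, the remainder after degree $N$ at $t=\varepsilon$ is $O((\varepsilon\Lambda)^{N+1})$. Taking $N$ large, we obtain the cancellation
$$
\Delta(\varepsilon)-\Delta(0)=O(\varepsilon^2\lambda^{1-\delta}).\tag{4.4}
$$
Since $\lambda^2=a^{2\beta}$ and $\varepsilon^2\lambda\le a^{\beta+2}$, relations (4.3) and (4.4) imply
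$$
S(\varepsilon h+\varepsilon g)-S(\varepsilon h)=G_a(\varepsilon,\varepsilon)-G_a(\varepsilon,0)+O(a^{\gamma-\delta}).
$$

*Step 4.* Cauchy's estimates also give
$$
G_a(\varepsilon,\varepsilon)-G_a(\varepsilon,0)=\sum_{i+j\le N,\ j\ge2}G_a^{ij}\varepsilon^{i+j}+O\big((\varepsilon\Lambda/a)^{N+1}\big).
$$
For $N=N(\eta)$ large, the last term is $O(\varepsilon^\gamma)$. By (4.2), replacing $G_a^{ij}$ by $c_{ij}$ costs at most
$$
Ca^{\beta-i-\delta}\varepsilon^{i+j}\le Ca^{\beta+2-\delta}.
$$
The terms with $i+j\ge\gamma$ then go into the remainder. The matrices $c_{ij}$ do not depend on $\eta$, and $\eta$ is arbitrarily small. This proves the expansion, with
$$
D_n=\sum_{i+j=2n,\ j\ge2}c_{ij}.\tag{4.5}
$$

It remains to identify $D_1=c_{02}$. By Proposition 3.2(ii), it is the limit of $Q(\nu_{\hat g_a})$. For $|\xi|=1$, the map $\varphi\mapsto(\xi\cdot Q(\nu_\varphi)\xi)^{1/2}$ is a seminorm bounded by $(\mathbb E\varphi(0)^2+\mathbb E|\nabla\varphi(0)|^2)^{1/2}$. In the latter norm $g_a\to g$, and $\hat g_a-g_a\to0$ by (4.1). Hence $D_1=Q(\nu_g)$. $\square$

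## 5. Asymptotic expansion of the slip tensor

We can now prove the main result.

**Theorem 5.1.** *Let $d\ge1$ and $H\in(0,1)$. Let $h$ be a centered stationary Gaussian field whose spectral measure satisfies* (1.4). *Then there are symmetric matrices $A_n,K,L$ such that* (1.5) *holds as $\varepsilon\downarrow0$, for every $\delta>0$. Moreover:*

(i) *If $\beta$ is not an even integer, then $L=0$ and $K$ depends only on $(H,\sigma)$. If $\beta$ is an even integer, then $L$ depends only on $(H,\sigma)$.*

(ii) *If $H\ne\frac12$, then*
$$
A_1=\mathrm{f.p.}\,Q(\nu):=\lim_{r\to\infty}\Big[Q\big(\nu|_{\{|k|\le r\}}\big)-\frac{r^{1-2H}}{1-2H}\,M\Big].
$$
*In particular, $A_1=Q(\nu)$ when $H>\frac12$.*

(iii) *If $H=\frac12$, then $L=2M$.*

*Proof.* *Step 1.* Let $h_0$ have spectral measure $\nu_0$, and set $F(\varepsilon)=S(\varepsilon h_0)$. By (2.3), $F$ is bounded on bounded intervals.

Fix $q>1$ and put $\mu=q^\beta$, so that $q=\mu^{1-H}$. Split $h_0=h^\mu+g^\mu$ into its independent components with frequencies $|k|\ge\mu$ and $1\le|k|<\mu$. The field $h^\mu$ has the law of $\mu^{-H}h_0(\mu\,\cdot)$. By Lemma 2.2,
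$$
S(\varepsilon h^\mu)=\mu^{-1}F(\mu^{1-H}\varepsilon)=q^{-\beta}F(q\varepsilon).
$$
Proposition 4.1 now gives the precise form of (1.6):
$$
F(\varepsilon)-q^{-\beta}F(q\varepsilon)=\sum_{2\le2n<\gamma}D_n(q)\,\varepsilon^{2n}+O(\varepsilon^{\gamma-\delta}),\qquad
D_1(q)=M\int_1^\mu r^{-2H}dr .\tag{5.1}
$$

*Step 2.* We first use $q=2$. Define
$$
A_n=\frac{D_n(2)}{1-2^{2n-\beta}}\quad(2n\ne\beta),\qquad
L=\begin{cases}D_{\beta/2}(2)/\log2,&\beta\text{ an even integer},\\0,&\text{otherwise},\end{cases}\tag{5.2}
$$
and, with the sum over the same range as in (1.5),
$$
\Theta(\varepsilon)=\varepsilon^{-\beta}\Big(F(\varepsilon)-\sum A_n\varepsilon^{2n}\Big)-L\log\frac1\varepsilon .
$$
Then (5.1) says that $\Theta(\varepsilon)-\Theta(2\varepsilon)=O(\varepsilon^{\gamma-\beta-\delta})$. Since $\gamma>\beta$, the limit $\Theta_\infty(\varepsilon)=\lim_{j\to\infty}\Theta(2^{-j}\varepsilon)$ exists for every $\varepsilon>0$. It is bounded, it satisfies $\Theta_\infty(2\varepsilon)=\Theta_\infty(\varepsilon)$, and
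$$
\Theta(\varepsilon)=\Theta_\infty(\varepsilon)+O(\varepsilon^{\gamma-\beta-\delta}).
$$

*Step 3.* We show that $\Theta_\infty$ is constant. For any $q>1$, relation (5.1) implies
$$
\Theta(\varepsilon)-\Theta(q\varepsilon)=\sum_{2\le2n\le\beta}E_n(q)\,\varepsilon^{2n-\beta}+o(1)
$$
for some matrices $E_n(q)$. The left-hand side is bounded as $\varepsilon\to0$, so the coefficients of the negative powers vanish. Hence it has a limit $E(q)$.

Passing to the limit along $2^{-j}\varepsilon$, we get $\Theta_\infty(\varepsilon)-\Theta_\infty(q\varepsilon)=E(q)$ for all $\varepsilon>0$. By iteration, $jE(q)$ is bounded in $j$, and so $E(q)=0$. Thus $\Theta_\infty$ is a constant $K$, which proves (1.5) for $h_0$.

For $q=2$ we have $2^{2-\beta}=\mu^{1-2H}$. If $H\ne\frac12$, then (5.1) and (5.2) give
$$
A_1=-\frac M{1-2H}=\mathrm{f.p.}\,Q(\nu_0).
$$
If $H=\frac12$, then $\mu=4$, and $L=M\log4/\log2=2M$.

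*Step 4.* For general $\nu$, write
$$
\nu=\nu\wedge\nu_0+(\nu-\nu_0)_+,\qquad\nu_0=\nu\wedge\nu_0+(\nu-\nu_0)_- .
$$
Both decompositions represent the field as an independent sum. By (1.4), Proposition 4.1 applies to each of them, with the same rough component. Subtracting the two expansions gives
$$
S(\varepsilon h)-S(\varepsilon h_0)=\varepsilon^2Q(\nu-\nu_0)+\sum_{4\le2n<\gamma}D_n'\,\varepsilon^{2n}+O(\varepsilon^{\gamma-\delta}).
$$
Only the coefficients of even powers are changed. All the assertions follow. $\square$

**Remark 5.2.** For $d=2$, the covariance $e^{-|x|}$ has spectral density $(2\pi)^{-1}(1+|k|^2)^{-3/2}$. Thus $\sigma$ is the uniform probability on the circle, $M=\frac32I$ and $L=3I$. For $d=1$, the density is $\pi^{-1}(1+k^2)^{-1}$, and $L=8/\pi$.

## 6. The singular term in the case $H\in(0,\frac12)$

In this range $\beta<2$. The following result shows that $\varepsilon^\beta$ is the exact order of the slip, in every direction.

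**Theorem 6.1.** *If $H<\frac12$, the matrix $K$ in* (1.5) *is positive definite.*

*Proof.* *Step 1.* Let $f$ be any wall and $|\xi|=1$. Put $v=\xi\cdot u_\xi-y$ and
$$
\mathcal I=\int_{\square\times\mathbb R}\mathbf 1_{\{y>f\}}|\nabla v|^2\,dz,\qquad\text{so that}\quad\mathbb E\,\mathcal I\le\xi\cdot R(f)\xi .
$$
Write $\mathcal V(f)=\int_\square|f-\int_\square f|^2$, and let $b=\max_\square f$. For a.e. $x$ we have $v(x,f(x))=-f(x)$. Integrating along vertical lines gives, for $y\in(b,b+1)$,
$$
\int_\square|v(x,y)+f(x)|^2dx\le(1+\operatorname{osc}_\square f)\,\mathcal I .
$$
Poincaré's inequality in $x$ gives $\int_b^{b+1}\mathcal V(v(\cdot,y))\,dy\le C\mathcal I$. Together these imply $\mathcal V(f)\le C(1+\operatorname{osc}_\square f)\,\mathcal I$. By the Cauchy–Schwarz inequality,
$$
\xi\cdot R(f)\xi\ge c\,\mathbb E\frac{\mathcal V(f)}{1+\operatorname{osc}_\square f}
\ge c\,\frac{(\mathbb E\mathcal V(f))^2}{\mathbb E(1+\operatorname{osc}_\square f)^3}.\tag{6.1}
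$$

*Step 2.* Let $\lambda=\varepsilon^\beta\le1$ and $f_\lambda(x)=\lambda^{-H}h_0(\lambda x)$. By (2.6) and Theorem 5.1,
$$
R(f_\lambda)=S(f_\lambda)=\varepsilon^{-\beta}S(\varepsilon h_0)\longrightarrow K .
$$
The spectral measure of $f_\lambda$ is $\mathbf 1_{\{r\ge\lambda\}}r^{-1-2H}dr\,\sigma(d\vartheta)$. It dominates $\nu_0$, so $\mathbb E\mathcal V(f_\lambda)\ge\mathbb E\mathcal V(h_0)>0$.

On the other hand, $\mathbb E|f_\lambda(x)-f_\lambda(0)|^2\le C|x|^{2H}$ uniformly in $\lambda$. The Dudley and Borell–TIS inequalities therefore bound the moments of $\operatorname{osc}_\square f_\lambda$ uniformly. Now (6.1) gives $K\ge cI$. $\square$

## 7. The singular term in the case $H=\frac34$

Logarithms can occur in (1.5) only at $H=\frac12,\frac34,\frac56,\dots$. We show that the second of these is present, by computing it for flow along grooves.

**Theorem 7.1.** *Let $d=2$, $H=\frac34$ and $\sigma=\frac{\sigma_0}2(\delta_{e_1}+\delta_{-e_1})$, with $\sigma_0>0$. Then*
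$$
e_2\cdot Le_2=-\tfrac{32}3\,\sigma_0^2 .
$$

*Proof.* By Theorem 5.1(i), we may take $\nu=\nu_0$. All the walls involved then depend on $x=x_1$ only, and Remark 2.3 applies. Let $\Pi(\varphi)$ denote the coefficient of $s^4$ in $e_2\cdot S(s\varphi)e_2$. We use the operator
$$
\mathcal D\psi(x)=|\partial_x|\psi(x)=\frac1{2\pi}\int\frac{2\psi(x)-\psi(x+x')-\psi(x-x')}{x'^2}\,dx' .
$$
On smooth stationary fields it is symmetric for the pairing $\mathbb E[\psi\tilde\psi]$. It satisfies $\mathcal D^2=-\partial_x^2$ and
$$
\|\mathcal D\psi\|_{L^p(\mathbb P)}\le C\big(\|\psi\|_{L^p(\mathbb P)}+\|\psi''\|_{L^p(\mathbb P)}\big).\tag{7.1}
$$

*Step 1.* We first derive a stationary version of the classical fourth-order formula (compare [4]):
$$
\Pi(\varphi)=\mathbb E\big[(\varphi\mathcal D\varphi)\,\mathcal D(\varphi\mathcal D\varphi)\big]-\mathbb E\big[\varphi^2\,\mathcal D\varphi\,\mathcal D^2\varphi\big].\tag{7.2}
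$$
Suppose that $\varphi$ and each of its derivatives are bounded by deterministic constants. Both sides are unchanged when a constant is added to $\varphi$, so we may assume $\varphi\ge1$. Let $\psi=\sum_{j=1}^4s^j\psi_j$, where
$$
\psi_1=\varphi,\qquad\psi_2=\varphi\mathcal D\varphi,\qquad\psi_3=\varphi\mathcal D\psi_2-\tfrac12\varphi^2\mathcal D^2\varphi,
$$
$$
\psi_4=\varphi\mathcal D\psi_3-\tfrac12\varphi^2\mathcal D^2\psi_2+\tfrac16\varphi^3\mathcal D^3\varphi .
$$
The function $U=y-e^{-y\mathcal D}\psi$ is harmonic for $y>0$, and Taylor's formula gives $U(x,s\varphi(x))=O(s^5)$ uniformly. For small $s>0$ we have $\partial_yU\ge\frac12$. So the zero set of $U$ is a smooth wall $\tilde f=s\varphi+O(s^5)$.

Above $\tilde f$, the field $\nabla U-e$ is square integrable and divergence-free. Hence $U_+e_2$, extended by zero, satisfies (2.4) for $\tilde f$. By (1.2), $e_2\cdot S(\tilde f)e_2=\mathbb E\psi$. Then (2.5) gives $\Pi(\varphi)=\mathbb E\psi_4$. Formula (7.2) follows from the symmetry of $\mathcal D$ and the identity
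$$
\tfrac16\mathcal D^2(\varphi^3)-\tfrac12\varphi\,\mathcal D^2(\varphi^2)=-\tfrac12\varphi^2\mathcal D^2\varphi .
$$

By mollification, (7.2) extends to smooth $\varphi$ with $[\varphi]_\lambda<\infty$ whose derivatives have moments of all orders. Indeed, the left side passes to the limit by (2.5), Proposition 3.2 and Vitali's theorem. The right side does so by (7.1).

*Step 2.* Let $\varphi$ be centered Gaussian with compactly supported spectral measure. By Wick's formula, the right side of (7.2) equals
$$
\iint\Big(\tfrac12|k+l|\,(|k|+|l|)^2-|k|^3-2|k|\,l^2\Big)\nu_\varphi(dk)\,\nu_\varphi(dl).
$$
Symmetrize in $(k,l)$ and average over the signs. With $r=\max(|k|,|l|)$ and $r'=\min(|k|,|l|)$, the integrand becomes
$$
\tfrac12r(r+r')^2-\tfrac12(r^3+r'^3)-rr'(r+r')=-\tfrac12r'^2(r+r').\tag{7.3}
$$

*Step 3.* Here $\beta=4$, and $q=2$ corresponds to $\mu=16$. Use the notation of Section 4 with $h=h^\mu$ and $g=g^\mu$. By (4.5),
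$$
e_2\cdot D_2(2)e_2=e_2\cdot(c_{22}+c_{04})e_2=\lim_{a\to0}\big[\Pi(\hat h_a+\hat g_a)-\Pi(\hat h_a)\big].
$$
The fields $\hat h_a-h_a$ and $\hat g_a-g_a$ vanish near the origin on $\Gamma_a$. The moments of each of their derivatives grow at most polynomially in $1/a$. By (4.1), these derivatives are $O(a^N)$ in every $L^p(\mathbb P)$, for every $N$. In view of (7.1), we may therefore remove the truncation in the right side of (7.2).

Only pairs with $r'\in[1,\mu)$ remain in the difference. By (7.3),
$$
e_2\cdot D_2(2)e_2=-\sigma_0^2\int_1^\mu\!\int_{r'}^\infty r'^2(r+r')(rr')^{-5/2}\,dr\,dr'=-\tfrac83\,\sigma_0^2\log\mu .
$$
Dividing by $\log2$, as in (5.2), completes the proof. $\square$

## Appendix

### A.1. A weighted Hardy inequality

**Lemma A.1.** *Let $n\in\{2,4\}$, and let $\omega>0$ be bounded and $C^1$ on $(0,\infty)$, with $|\omega'|\le\omega/(2\tau)$. If $\phi$ is locally absolutely continuous and $|\phi|^2=o(\tau^{n-1})$ as $\tau\to0$, then*
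$$
\int_0^\infty\omega\,|\phi|^2\tau^{-n}\,d\tau\le16\int_0^\infty\omega\,|\phi'|^2\tau^{2-n}\,d\tau .
$$

*Proof.* We have $-(\omega\tau^{1-n})'\ge\frac12\omega\tau^{-n}$. Multiply by $|\phi|^2$, integrate by parts on a compact interval, and apply the Cauchy–Schwarz inequality. The upper boundary term has the favorable sign, and the lower one tends to zero. $\square$

In (2.2), the condition at zero holds on a.e. vertical line. Indeed, $\nabla w$ is square integrable on that line, so $\nabla\Psi=o(\tau^{1/2})$ and $\Psi=o(\tau^{3/2})$.

### A.2. Estimates for Gaussian fields and Taylor coefficients

**Lemma A.2.** *Let $0<\lambda\le1$, and let $X$ be a centered stationary Gaussian field. Suppose that its spectral measure has mass at most $C_0$, and that it gives mass at most $C_0r^{-2H}$ to $\{|k|>r/\lambda\}$ for every $r\ge1$. Then $X$ has a continuous version, and*
$$
\mathbb P\Big(\sup_{B_6}|X|>\Lambda\Big)\le C\lambda^{-d}e^{-c\Lambda^2},\qquad\Lambda>0,
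$$
*where $C$ and $c$ depend only on $C_0,H,d$.*

*Proof.* We have
$$
\mathbb E|X(x)-X(0)|^2\le\int\min(4,|k|^2|x|^2)\,d\nu_X\le C(|x|/\lambda)^{2H}.
$$
Dudley's entropy bound gives continuity, and it bounds the expected supremum over a ball of radius $\lambda$ by a constant. The Borell–TIS inequality then gives a Gaussian tail on each such ball; see [1, Chapters 1 and 2]. Finally, $B_6$ is covered by $C\lambda^{-d}$ such balls. $\square$

**Lemma A.3.** *Let $G=\sum G^{ij}s^it^j$ be holomorphic and bounded by $1$ on the unit bidisc. Suppose that $|G|\le\lambda\le1$ at its real points. Then, for all $i,j$ and $\delta>0$,*
$$
|G^{ij}|\le C(i,j,\delta)\,\lambda^{1-\delta}.
$$

*Proof.* Take $N\ge i+j$ and $b=\frac12\lambda^{1/(N+1)}$. On $[-b,b]^2$, Cauchy's estimates show that $G$ differs from its Taylor polynomial of degree $N$ by at most $C_Nb^{N+1}$. This polynomial is therefore bounded by $C_N\lambda$ on that square. Rescaling and using the equivalence of norms on polynomials of degree at most $N$, we get $|G^{ij}|\le C_N\lambda b^{-i-j}$. It suffices to choose $N$ with $(i+j)/(N+1)\le\delta$. $\square$

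## References

[1] Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer, New York.

[2] Basson, A. and Gérard-Varet, D. (2008). Wall laws for fluid flows at a boundary with random roughness. *Comm. Pure Appl. Math.* **61** 941–987.

[3] Campanato, S. (1964). Proprietà di una famiglia di spazi funzionali. *Ann. Scuola Norm. Sup. Pisa* **18** 137–160.

[4] Craig, W. and Sulem, C. (1993). Numerical simulation of gravity waves. *J. Comput. Phys.* **108** 73–83.

[5] Drazer, G. and Koplik, J. (2000). Permeability of self-affine rough fractures. *Phys. Rev. E* **62** 8076. arXiv:cond-mat/0006287.

[6] Gérard-Varet, D. (2009). The Navier wall law at a boundary with random roughness. *Comm. Math. Phys.* **286** 81–110.

[7] Higaki, M., Lu, Y. and Zhuge, J. (2024). Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability. arXiv:2411.11653.

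[8] Higaki, M., Prange, C. and Zhuge, J. (2021). Large-scale regularity for the stationary Navier–Stokes equations over non-Lipschitz boundaries. arXiv:2106.09160.

[9] Hocking, L. M. (1976). A moving fluid interface on a rough surface. *J. Fluid Mech.* **76** 801–817.

[10] Jäger, W. and Mikelić, A. (2001). On the roughness-induced effective boundary conditions for an incompressible viscous flow. *J. Differential Equations* **170** 96–122.

[11] Kamrin, K., Bazant, M. Z. and Stone, H. A. (2010). Effective slip boundary conditions for arbitrary periodic surfaces: the surface mobility tensor. *J. Fluid Mech.* **658** 409–437.

[12] Lannes, D. (2005). Well-posedness of the water-waves equations. *J. Amer. Math. Soc.* **18** 605–654.

[13] Nicholls, D. P. and Reitich, F. (2001). A new approach to analyticity of Dirichlet–Neumann operators. *Proc. Roy. Soc. Edinburgh Sect. A* **131** 1411–1433.

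[14] Parfenyev, V., Belan, S. and Lebedev, V. (2018). Universality in statistics of Stokes flow over no-slip wall with random roughness. arXiv:1803.06723.

[15] Ponomarev, I. V. and Meyerovich, A. E. (2003). Surface roughness and effective stick-slip motion. *Phys. Rev. E* **67** 026302. arXiv:cond-mat/0205363.

[16] Vandembroucq, D. and Roux, S. (1997). Conformal mapping on rough boundaries. I. Applications to harmonic problems. *Phys. Rev. E* **55** 6171. arXiv:cond-mat/0408173.

[17] Wu, H. Y. and Schaden, M. (2014). Perturbative roughness corrections to electromagnetic Casimir energies. arXiv:1402.2527.
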